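\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Question}{Question}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\mgn}{\mathcal{M}_{g,n}}
\newcommand{\mgnbar}{\overline{\mathcal{M}}_{g,n}}

\title[Holomorphic Forms on Moduli of Curves]{Holomorphic Forms on Moduli of Curves \\
via Points of Order Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em 2020 Mathematics Subject Classification}: 14H10, 14E08}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bini and Fontanari that
the moduli spaces of stable pointed curves carry no holomorphic
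$p$-forms for $0<p<11$. It needs neither the topology of mapping class
groups nor mixed Hodge structures: the induction is driven by divisor
classes of order two and by the positivity of one integral. As a
complement, we give a short computation of the Kodaira dimension in
genus one.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\mgnbar$ of stable $n$-pointed complex curves of
genus $g$ is a projective variety, but much of what is known about its
birational invariants has been obtained by topological means. The
Hodge numbers of type $(p,0)$ are a case in point. Gilberto Bini and
Claudio Fontanari proved in \cite{BF} that they vanish for $0<p<11$,
whatever the values of $g$ and $n$. Their argument follows the
induction on the boundary devised by Enrico Arbarello and Maurizio
Cornalba in \cite{AC}. Its inductive step rests on John Harer's
theorem on the virtual cohomological dimension of mapping class groups
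\cite{Harer}, hence on a cell decomposition of Teichm\"uller space.

Much more is now known about the cohomology of $\mgnbar$ in low
degree: see \cite{BFP}, \cite{CLP}, \cite{Fon}, and the survey
\cite{Payne}. As far as we know, however, all proofs of the above
vanishing still go through Harer's theorem.

In this note we prove the inductive step directly. A divisor class of
order two on a pointed curve can be written as $\sum a_j(y_j-x_1)$,
and we argue by induction on the number of points $y_j$. While these
points stay apart, critical values provide enough regular functions to
control a holomorphic form. When they collide, their number drops. It
never drops to zero, because the class is not trivial.

Section~\ref{forms} contains the whole proof, initial cases included.
Apart from the basic properties of $\mgnbar$ recalled there, it uses
resolution of singularities, Stokes' theorem, and textbook facts on
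curves and their Jacobians. Section~\ref{kodaira} is independent. It
treats the other theorem proved in \cite{BF}, on the Kodaira dimension
of $\Mbar_{1,n}$.

\section{Holomorphic Forms of Low Degree}\label{forms}

The proof in \cite{BF} has three ingredients. Harer's theorem makes
$H^p(\mgnbar)$ inject into the cohomology of the boundary when $p$ is
small. Deligne's theory of weights allows one to pass from the boundary
to its normalization (\cite{AC}, Lemma~(2.6); see also \cite{Fon},
Lemma~1). The initial cases come from the (uni)rationality theorems of
\cite{Bel} and \cite{Logan}. Below, Proposition~\ref{boundary} replaces
the first two ingredients, and Lemma~\ref{small} replaces the third.

\begin{Theorem}[\cite{BF}, Theorem~1]\label{main}
If $g,n\ge 0$ and $2g-2+n>0$, then $h^{p,0}(\mgnbar)=0$ for
$1\le p\le 10$.
\end{Theorem}

We first fix the setting. As for any projective variety with finite
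quotient singularities, $H^{p,0}(\mgnbar)$ is the space of holomorphic
$p$-forms on the corresponding smooth orbifold, here the moduli stack,
or equivalently on a desingularization (\cite{St}, \S 1). In
particular, such a form can be pulled back to the base of any family of
stable $n$-pointed curves of genus $g$ over a smooth variety. There is
such a family over an irreducible projective variety $B$ for which
$B\to\mgnbar$ is finite and surjective (\cite{ACG}, Chapter~XII, \S 9).
We fix one, and let $\mathcal{C}\to B^\circ$ be its restriction to the
open set of smooth curves, with sections $x_1,\dots,x_n$.

We say that $\omega\in H^{p,0}(\mgnbar)$ \emph{vanishes on} a closed
set $Z\subset B$ if $u^*\omega=0$ for every morphism $u:X\to Z$ with
$X$ smooth, irreducible and projective. This property passes to closed
subsets and to finite unions. For irreducible $Z$ it is enough to test
one surjective $u$. Indeed, given another $u':X'\to Z$, some
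desingularized component of $X\times_Z X'$ dominates $X'$, and
pull-back of forms under a dominant map is injective.

The only analytic tool is the following standard positivity argument.

\begin{Lemma}\label{positive}
Let $X$ be a smooth irreducible projective variety of dimension $m>p$.
Let $F:X\to\P^N$ be a morphism which is generically finite onto its
image, and let $H$ be a hyperplane not containing $F(X)$. If a
holomorphic $p$-form $\alpha$ on $X$ pulls back to zero on a
desingularization of each component of $F^{-1}(H)$, then $\alpha=0$.
\end{Lemma}

\begin{proof}
The pull-back $\theta$ of the Fubini--Study form represents the class
of the divisor $F^*H=\sum m_jD_j$. Since $\alpha$ is closed,
$$
\int_X i^{p^2}\alpha\wedge\bar\alpha\wedge\theta^{m-p}
=\sum_j m_j\int_{D_j} i^{p^2}\alpha\wedge\bar\alpha\wedge\theta^{m-p-1}=0.
$$
On the dense Zariski open set where $F$ is an immersion, $\theta$ is a
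K\"ahler form, and the first integrand is a positive constant times
$|\alpha|_\theta^2\,\theta^m$. Hence $\alpha=0$.
\end{proof}

Assume now $g\ge1$ and $n\ge1$. For a sequence $a=(a_1,\dots,a_r)$ of
positive integers, with $r\ge0$, let $\mathcal{C}^r$ be the $r$-th
fiber power of $\mathcal{C}$ over $B^\circ$. Let
$P_a\subset\mathcal{C}^r$ be the set of points $(b;y_1,\dots,y_r)$ such
that, on the curve $C_b$,
$$
D=\sum_{j=1}^r a_j(y_j-x_1)\qquad\text{satisfies}\qquad
2D\sim0,\quad D\not\sim0 .
$$
Let $P_a^\circ\subset P_a$ be the open subset where
$x_1,y_1,\dots,y_r$ are distinct. The points $y_j$ are always allowed
to meet $x_2,\dots,x_n$.

These loci are a variant of the flags of Arbarello \cite{Arb}, Diaz
\cite{Diaz} and Looijenga \cite{Loo}. The use of critical values in
(ii) below is taken from \cite{Loo}, (2.1) and (2.7). What we add is the
condition of order two. It prevents $D$ from degenerating to zero, and
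so removes the need to study limits of coverings or of pencils, as in
\cite{Diaz} and \cite{Loo}, (2.4).

\begin{Lemma}\label{loci}
The set $P_a$ is closed in $\mathcal{C}^r$, hence proper over
$B^\circ$. If $P$ is one of its irreducible components, then
\begin{enumerate}
\item[(i)] $\dim P\ge 2g-3+n+r$;
\item[(ii)] $P^\circ=P\cap P_a^\circ$ admits a morphism
$F:P^\circ\to\C^N$ with finite fibers.
\end{enumerate}
\end{Lemma}

\begin{proof}
The relative Jacobian $J\to B^\circ$ is smooth of relative dimension
$g$. Its points of order exactly two form a closed subvariety which is
\'etale over $B^\circ$, and is therefore locally defined by $g$
equations. The set $P_a$ is the preimage of this subvariety under the
morphism $\mathcal{C}^r\to J$ given by $D$. As $\mathcal{C}^r$ is
irreducible of dimension $3g-3+n+r$, this proves closedness and (i).

At a point of $P^\circ$, let $f$ be a rational function on $C_b$ with
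divisor $2D$; it is unique up to a scalar. The differential $df/f$ has
exactly $r+1$ poles, all simple, at $x_1,y_1,\dots,y_r$. So it has
$s=2g-1+r$ zeros, counted with multiplicity, and the values
$c_1,\dots,c_s$ of $f$ at these zeros are finite and nonzero. Let
$\sigma_k$ be the $k$-th elementary symmetric function of
$c_1,\dots,c_s$, so that $\sigma_s\neq0$. Since $x_1$ is the only pole
of $f$, we may set
$$
F=\left(\frac{\sigma_1^s}{\sigma_s},\frac{\sigma_2^s}{\sigma_s^2},
\dots,\frac{\sigma_{s-1}^s}{\sigma_s^{s-1}},\
\frac{f(x_2)^s}{\sigma_s},\dots,\frac{f(x_n)^s}{\sigma_s}\right).
$$
This is unchanged when $f$ is rescaled. It is also regular on
$P^\circ$. Indeed, $\OO(2D)$ is trivial on the fibers, so it comes from
the base, and $f$ can be chosen algebraically, locally on $P^\circ$.
The zeros of $df/f$ then form a finite flat cover of the base, and the
$\pm\sigma_k$ are the coefficients of the characteristic polynomial of
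$f$ on this cover.

Now fix the value of $F$, and scale $f$ so that $\sigma_s=1$. Only
finitely many values remain possible for the $c_k$ and the $f(x_i)$.
The covering $f:C_b\to\P^1$ has degree $2\sum a_j$ and is unramified
outside $0,\infty,c_1,\dots,c_s$. By monodromy, there are finitely many
such coverings up to isomorphism. On each of them, the points $x_i$ and
$y_j$ lie in prescribed fibers of $f$. Since $B\to\mgnbar$ is finite
and stable pointed curves have finite automorphism groups, the fibers
of $F$ are finite.
\end{proof}

\begin{Proposition}\label{boundary}
Let $g\ge1$, $n\ge1$ and $0<p<2g-2+n$. If $\omega\in H^{p,0}(\mgnbar)$
vanishes on $B\setminus B^\circ$, then $\omega=0$.
\end{Proposition}

\begin{proof}
Let $Z_a\subset B$ be the union of $B\setminus B^\circ$ and the image
of $P_a$. It is closed by Lemma~\ref{loci}. Every smooth curve of genus
$g\ge1$ has a divisor class $\eta$ of order two, and $\eta+gx_1$ is
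effective by Riemann--Roch. Thus $Z_a=B$ for the sequence
$a=(1,\dots,1)$ of length $g$. It is therefore enough to show that
$\omega$ vanishes on every $Z_a$, and we do so by induction on the
length $r$ of $a$.

If $r=0$, then $D=0$ and $P_a$ is empty, so the assertion is our
hypothesis. Let $r\ge1$. At a point of $P_a\setminus P_a^\circ$ we can
delete a point $y_j$ equal to $x_1$, or merge two equal points $y_j$,
without changing $D$. Hence $B\setminus B^\circ$ and the image of
$P_a\setminus P_a^\circ$ lie in a finite union $Z'$ of sets $Z_{a'}$
with $a'$ shorter than $a$. By induction, $\omega$ vanishes on $Z'$.

It remains to treat a component $P$ of $P_a$ with
$P^\circ\ne\emptyset$. Choose a projective compactification
$\overline P$ of $P$ to which the projection to $B$ extends. Since $P$
is proper over $B^\circ$, the set $\overline P\setminus P$ maps into
$B\setminus B^\circ$. Therefore $\overline P\setminus P^\circ$ maps
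into $Z'$.

Let $X\to\overline P$ be a desingularization on which the map of
Lemma~\ref{loci} becomes a morphism $F:X\to\P^N$, and let $u:X\to B$ be
the projection. The preimage under $F$ of the hyperplane at infinity
lies over $\overline P\setminus P^\circ$, so $u$ maps it into $Z'$.
Moreover,
$$
\dim X\ge 2g-3+n+r\ge 2g-2+n>p.
$$
Lemma~\ref{positive} gives $u^*\omega=0$. Thus $\omega$ vanishes on
$u(X)$, which contains the image of $P$.
\end{proof}

The cases left out have genus at most five, where the general curve is
a complete intersection. The following parametrization is classical;
see \cite{Bel} and \cite{Logan} for stronger results.

\begin{Lemma}\label{small}
Let $n\ge1$ and $2g-2+n>0$. If $g=0$, or if $2g-2+n\le10$, then $\mgn$
is unirational.
\end{Lemma}

\begin{proof}
The space $\mathcal{M}_{0,n}$ is open in $(\P^1)^{n-3}$. In the other
cases $1\le g\le5$ and $n\le12-2g$. A general curve of genus $g$ is then
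cut out transversally on a rational variety $Y$ by $t$ elements of
$V=H^0(Y,L)$, as follows:
$$
\begin{array}{c|ccccc}
g & 1 & 2 & 3 & 4 & 5\\ \hline
Y & \P^2 & \P^1\times\P^1 & \P^2 & \P^1\times\P^1 & \P^4\\
L & \OO(3) & \OO(2,3) & \OO(4) & \OO(3,3) & \OO(2)\\
t & 1 & 1 & 1 & 1 & 3\\
\dim V-t & 9 & 11 & 14 & 15 & 12
\end{array}
$$
Let $I_n\subset V^t\times Y^n$ parametrize such systems of equations
together with $n$ distinct points on the smooth curve they define. It
is irreducible and dominates $\mgn$. The restriction of $V$ to the
curve has dimension $\dim V-t$. So, for $n\le\dim V-t$, the $n$ points
impose independent conditions on $V$ on a nonempty open subset of
$I_n$. This subset is open in a vector bundle over an open subset of
$Y^n$, hence $I_n$ is rational.

Only $(g,n)=(1,10)$ remains. Given a point of $I_9$, let $x_{10}$ be
the residual intersection of the cubic with its tangent line at $x_1$.
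Every point of $\mathcal{M}_{1,10}$ arises in this way, as one sees by
embedding the curve with $|2x_1+x_{10}|$. So $I_9$ dominates
$\mathcal{M}_{1,10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Forms on $\Mbar_g$ pull back injectively to $\Mbar_{g,1}$, so we may
assume $n\ge1$. We argue by induction on $3g-3+n$, for all
$1\le p\le10$ at once. A smooth projective unirational variety has no
nonzero holomorphic forms of positive degree. By Lemma~\ref{small}, we
may therefore assume $g\ge1$ and $2g-2+n>10\ge p$.

The boundary of $\mgnbar$ is covered by the gluing maps from
$\Mbar_{g-1,n+2}$ and from the products
$\Mbar_{h,k+1}\times\Mbar_{g-h,n-k+1}$. Each factor has a marked point
and smaller dimension. By induction and the K\"unneth formula, these
spaces carry no nonzero holomorphic $p$-forms. A family of singular
stable curves over an irreducible base factors through a gluing map
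after a generically finite base change. Hence every
$\omega\in H^{p,0}(\mgnbar)$ vanishes on $B\setminus B^\circ$, and
Proposition~\ref{boundary} gives $\omega=0$.
\end{proof}

\begin{Remark}
The space $\Mbar_{1,11}$ carries a nonzero holomorphic $11$-form (see
Theorem~\ref{plurigenera}), which vanishes on the boundary for reasons
of dimension. So one cannot allow $p=11$ in Theorem~\ref{main}, nor
$p=2g-2+n$ in Proposition~\ref{boundary}.
\end{Remark}

\section{The Kodaira Dimension in Genus One}\label{kodaira}

Lemma~\ref{small} gives $\kappa(\Mbar_{1,n})=-\infty$ for $n\le10$. The
other values are found in \cite{BF}, Theorem~3, by means of a
Grothendieck--Riemann--Roch computation, a birational model from
\cite{Bel}, and the addition inequality for Kodaira dimensions. It is
quicker to work on a fiber power of the universal elliptic curve, where
all plurigenera can be read off at once.

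The link with modular forms is classical for canonical forms (see
\cite{FP}, \S 2.3), and Ma \cite{Ma} has developed it for pluricanonical
forms on families of abelian varieties of higher dimension. The
extension of forms across the singularities of $\Mbar_{1,n}$ itself is
studied in the appendix of \cite{CC}.

\begin{Theorem}\label{plurigenera}
For $n\ge11$ and $m\ge1$, the $m$-th plurigenus of a smooth projective
model of $\Mbar_{1,n}$ is the dimension of the space of modular forms of
weight $m(n-11)$ for $\mathrm{SL}_2(\mathbb{Z})$. In particular,
$\kappa(\Mbar_{1,11})=0$, and $\kappa(\Mbar_{1,n})=1$ for $n\ge12$.
\end{Theorem}

\begin{proof}
The stack $\Mbar_{1,1}$ is the weighted projective line $\P(4,6)$. Its
Hodge bundle is $\lambda=\OO(1)$ and its canonical class is
$-10\lambda$. The relative dualizing sheaf of the universal curve is the
pull-back of $\lambda$. Let $\mathcal{X}$ be the $(n-1)$-th fiber power
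of the universal curve. It is a proper normal Gorenstein stack
containing $\mathcal{M}_{1,n}$ as a dense open substack, and
$$
K_{\mathcal{X}}=(n-1)\lambda-10\lambda=(n-11)\lambda .
$$
Since the fibers over $\Mbar_{1,1}$ are reduced and connected,
$H^0(\mathcal{X},mK_{\mathcal{X}})$ is the space of modular forms of
weight $m(n-11)$.

Let $Y$ be a projective desingularization of the coarse space of
$\mathcal{X}$. An $m$-canonical form on $Y$ is regular in codimension
one on $\mathcal{X}$, hence everywhere by normality. Conversely, we must
show that $\varphi\in H^0(\mathcal{X},mK_{\mathcal{X}})$ has no pole
along a prime divisor $E\subset Y$.

Locally $\mathcal{X}=[U/G]$, with $G$ finite and acting faithfully. Over
this chart, let $Y'$ be the normalization of $Y$ in the function field
of $U$. Then $Y=Y'/G$, and $Y'\to U$ is birational. Let $E'\subset Y'$ be
a prime divisor over $E$, with ramification index $e$. Let $z=(C;x_1,\dots,x_n)$
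be a general point of the image $W$ of $E'$ in $U$, and let $A-1$ be the
order along $E'$ of a generator of $K_U$ at $z$. Then
$$
e\cdot\ord_E\varphi+m(e-1)=\ord_{E'}\varphi\ge m(A-1),
$$
so it suffices to prove $A\ge e$. The inertia group of $E'$ fixes $z$.
Hence $e\le|\Aut(C;x_1,\dots,x_n)|$, which is at most $6$, and at most
$2$ if $C$ is nodal. We also use that a wedge product of logarithmic and
regular $1$-forms has at most a simple pole along $E'$.

Suppose that some of the $x_i$ lie at a node of $C$. Then $U$ has local
equations $u_iv_i=q$, one for each such $i$, with further free
coordinates $w_j$. A generator of $K_U$ is
$$
q\cdot\frac{dq}{q}\wedge\bigwedge_i\frac{du_i}{u_i}\wedge\bigwedge_j dw_j .
$$
Therefore $A\ge\ord_{E'}q=\ord_{E'}u_i+\ord_{E'}v_i\ge2\ge e$.

Otherwise $U$ is smooth at $z$. Choose coordinates in which $W$ is
given by $w_1=\dots=w_c=0$. In the same way,
$A\ge\ord_{E'}(w_1\cdots w_c)\ge c\ge1$, which settles the case $e=1$.
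If $e>1$, all the $x_i$ lie in the finite fixed locus of a nontrivial
automorphism of $(C,x_1)$. Then $\dim W\le1$, and
$A\ge c\ge n-1>6\ge e$.

The values of $\kappa$ follow, since the space of modular forms has
dimension one in weight zero, and its dimension grows linearly in even
weights.
\end{proof}

Lemma~\ref{positive} depends on the positivity of
$i^{p^2}\alpha\wedge\bar\alpha$, so Proposition~\ref{boundary} says
nothing about classes of mixed Hodge type. This suggests a last problem.

\begin{Question}
For $g,n\ge1$ and $k<2g-2+n$, can the loci $P_a$ be used to show,
without Harer's theorem, that all of $H^k(\mgnbar,\mathbb{Q})$ injects
into the cohomology of the boundary\,?
\end{Question}

\end{document}
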